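\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^n}
\newcommand{\HB}{\overline{\mathbb{H}}{}^{\,n}}
\newcommand{\geo}{\partial_\infty}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\G}{\mathsf{G}}
\newcommand{\BM}{m_{\mathrm{BM}}}
\newcommand{\Lip}{\operatorname{Lip}_c}

\title{Spectral gap and uniform orthogeodesic counting under strong convergence, without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
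We give short proofs of two theorems of Liu and Vargas Pallete on sequences of manifolds with a geometrically finite strong limit: the small eigenvalues converge, and orthogeodesics between converging convex sets can be counted uniformly along the sequence. The first follows from one localization inequality and the min-max principle. We deduce the second directly from the first, using a theta series and the uniqueness of the Laplace transform. No mixing of the geodesic flow is needed, and no estimate of measures in the cusps.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=\HH/\Ga$ be a complete hyperbolic manifold, and put $\rho=(n-1)/2$. The critical exponent $\delta=\delta(\Ga)$ is the growth rate of the orbits of $\Ga$. When $\delta>\rho$, it also determines the bottom of the spectrum of $M$, which is $\delta(2\rho-\delta)$ \cite{Sul87}. By work of Canary--Taylor \cite{CT} and McMullen \cite{McM}, both numbers are continuous along sequences that converge strongly to a geometrically finite limit with $\delta>\rho$. Liu and Vargas Pallete \cite{LVP} extended this continuity to all eigenvalues below $\rho^2$, and used it to count orthogeodesics uniformly along the sequence. Our purpose is to give simpler proofs of these two results. Definitions are recalled in Section \ref{sec:background}.

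An eigenvalue of $-\Delta$ is \emph{small} if it is less than $\rho^2$. List the small eigenvalues of a geometrically finite manifold with multiplicity as $\lambda_0\le\lambda_1\le\cdots$, and put $\lambda_j=\rho^2$ once they run out. For a connected hyperbolic manifold, $\lambda_0$ is the bottom of the spectrum, and it is a simple eigenvalue if it is small. The \emph{Lax--Phillips spectral gap} is therefore $s_1=\lambda_1-\lambda_0$.

\begin{theorem}[{\cite[Theorems 1.1, 3.3 and 3.4]{LVP}}]\label{thm:gap}
Let $(M_k)$ be a sequence of complete $n$-manifolds with sectional curvatures in $[-\kappa^2,-1]$ that converges strongly to a geometrically finite, possibly disconnected, manifold $M$. Then $\lambda_j(M_k)\to\lambda_j(M)$ for every $j\ge0$. In particular, if the manifolds are hyperbolic and $M$ is connected, then $s_1(M_k)\to s_1(M)$.
\end{theorem}

Thus, for any $a<\rho^2$ outside the spectrum of $M$, the eigenvalues of $M_k$ below $a$ converge to those of $M$ with multiplicity.

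For convex sets $D^\pm$ in a hyperbolic manifold, let $\N_{D^-,D^+}(t)$ be the number of orthogeodesics from $D^-$ to $D^+$ with length in $(0,t]$. Write $\|\sigma_D\|$ and $\|\BM\|$ for the total masses of the skinning measure of $D$ and of the Bowen--Margulis measure.

\begin{theorem}[{\cite[Theorem 5.3]{LVP}}]\label{thm:count}
Let $M_k=\HH/\Ga_k$ converge strongly to a geometrically finite manifold $M=\HH/\Ga$ with $\delta=\delta(\Ga)>\rho$. Let $D_k^\pm\subset M_k$ be well-positioned convex sets that converge strongly to well-positioned convex sets $D^\pm\subset M$. Put $\delta_k=\delta(\Ga_k)$ and
\[
A_k=\frac{\|\sigma_{D_k^-}\|\,\|\sigma_{D_k^+}\|}{\delta_k\|\BM^k\|},\qquad
A=\frac{\|\sigma_{D^-}\|\,\|\sigma_{D^+}\|}{\delta\|\BM\|}.
\]
Then each of the four factors of $A_k$ converges to the corresponding factor of $A$, and for some $k_0$,
\[
\lim_{t\to\infty}\ \sup_{k\ge k_0}\ \bigl|e^{-\delta_kt}\N_{D_k^-,D_k^+}(t)-A_k\bigr|=0 .
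\]
\end{theorem}

The constant $A$ is positive unless one of $D^\pm$ contains the convex core. Apart from that degenerate case, $\N_{D_k^-,D_k^+}(t)/(A_ke^{\delta_kt})$ therefore tends to $1$, uniformly for large $k$.

\begin{corollary}[{\cite[Theorem 1.3]{LVP}}]\label{cor:count}
For $M_k$ and $M$ as in Theorem \ref{thm:count}, the asymptotic formula $A_ke^{\delta_kt}$ holds, with a multiplicative error that tends to $1$ uniformly for large $k$, for
\begin{enumerate}
\item orthogeodesics between components $D_k^\pm$ of the thin parts that converge strongly, as convex sets, to components of the thin part of $M$;
\item geodesic loops based at points $x_k\in M_k$ that converge to a point of $M$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{thm:count} also gives a uniform bound $\N_{D_k^-,D_k^+}(t)=O(e^{bt})$ for any $b>\delta$ and large $k$. For $n=3$ one can take $b<2$, as in \cite{LVP}, provided that $\delta<2$. We do not revisit the application to closed geodesics in \cite{LVP}.
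\end{remark}

The proof of Theorem \ref{thm:gap} uses the three cutoff regions of \cite[Proposition 3.1]{LVP} and Hamenst\"adt's bounds on the ends \cite{Ham}. Combined with the IMS localization formula \cite[Theorem 3.2]{CFKS}, they give an inequality to which min-max applies at once. This removes the limits of eigenfunctions, the elliptic estimates and the separate treatment of multiplicities. General criteria for spectral convergence in terms of Rayleigh quotients on the ends are due to Colbois--Courtois \cite{CC} and Fissmer--Hamenst\"adt \cite{FH}. They are close in spirit, but we do not use them.

The larger simplification concerns Theorem \ref{thm:count}. For a fixed group the counting formula is due to Parkkonen--Paulin \cite{PP}, following Roblin \cite{Rob} and Oh--Shah \cite{OS}, and rests on mixing. The proof in \cite{LVP} obtains exponential mixing from \cite{EO} and follows the constants through \cite{PP}. It needs uniform estimates for Poincar\'e series of cusp groups, for the Bowen--Margulis mass of the thin part, and for the masses of stable and unstable balls. We replace all of this by three observations.
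\begin{enumerate}
\item The mass $\|\BM\|$ is an explicit multiple of the squared $L^2$ norm of the base eigenfunction. Its convergence thus follows from the spectral gap.
\item The gap also gives the asymptotics of the series $\sum_\ga e^{-2\ve\cosh d(x,\ga y)}$ as $\ve\to0$.
\item As $x$ and $y$ vary, these asymptotics form a Laplace transform on the light cone. They therefore determine the limiting joint distribution of $\ga o$, $\ga^{-1}o$ and $d(o,\ga o)$, from which the orthogeodesic count can be read off.
\end{enumerate}

Observation (1) is an exact form of the comparison by which Sullivan \cite{Sul84} proved that $\BM$ is finite. Observation (2) is a smoothed version of the orbit count of Lax and Phillips \cite{LP}, and this theta series appears in \cite{EGM}. For a fixed group, the distribution in (3) is Roblin's \cite[Theorem 4.1.1]{Rob}; Maucourant's appendix to \cite{LO} is an earlier example of deriving another count from it. A different spectral approach to counting, for sphere packings, is in \cite{KL}. The Laplace transform step combines the idea of Karamata's Tauberian theorem with that of the injectivity of the Poisson transform. We have not seen it used in this way before.

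\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec:background} fixes notation and states the classical results we use. Theorem \ref{thm:gap} is proved in Section \ref{sec:eigen}. Section \ref{sec:measures} treats the convergence of the masses, and Section \ref{sec:count} completes the proofs of Theorem \ref{thm:count} and Corollary \ref{cor:count}.

\section{Background}\label{sec:background}

\subsection{Geometric finiteness}
Let $M=X/\Ga$, where $X$ is a Hadamard $n$-manifold with curvatures in $[-\kappa^2,-1]$ and $\Ga$ is discrete and torsion-free. We write $\La$ for the limit set and $C(M)$ for the convex core. The thin part $M^{<\epsilon}$ is the image of the set of points moved less than $\epsilon$ by a nontrivial element of $\Ga$. The manifold is \emph{geometrically finite} if the truncated cores $C(M)^{>\epsilon}=C(M)\setminus M^{<\epsilon}$ are compact. A disconnected manifold is geometrically finite if it is a finite union of such manifolds.

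Fix $\epsilon_0>0$ below the Margulis constant for $n$ and $\kappa$. The stabilizer of a component of the preimage of $M^{<\epsilon_0}$ is elementary \cite[\S3.5]{Bow}. Being torsion-free, it fixes a point at infinity.

\subsection{Eigenvalues and spectrum}
Let $\Lip(M)$ be the space of compactly supported Lipschitz functions. Write $Q(f)=\int_M|\nabla f|^2$, and $\|f\|$ for the $L^2$ norm. We define
\begin{equation}\label{eq:minmax}
\lambda_j(M)=\min\Bigl\{\rho^2,\ \inf_V\max_{0\ne f\in V}\frac{Q(f)}{\|f\|^2}\Bigr\},
\end{equation}
where $V$ runs over the $(j+1)$-dimensional subspaces of $\Lip(M)$. A geometrically finite manifold has no essential spectrum below $\rho^2$ (see \cite{LP,Ham}, or Remark \ref{rem:ess}). By the min-max principle, \eqref{eq:minmax} then agrees with the definition in the introduction.

\begin{lemma}[cf.\ \cite{Ham}]\label{lem:ends}
Let $f\in\Lip(M)$.
\begin{enumerate}
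\item If $\Ga$ is elementary, or if $f$ is supported in $M^{<\epsilon_0}$, then $Q(f)\ge\rho^2\|f\|^2$.
\item If $\Ga$ is nonelementary and $f$ is supported at distance at least $r>0$ from $C(M)$, then $Q(f)\ge(\rho\tanh r)^2\|f\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a vector field $Z$ satisfies $|Z|\le1$ and, weakly, $\operatorname{div}Z\ge2a>0$ on the support of $f$. Then
\[
2a\|f\|^2\le-\int\langle Z,\nabla f^2\rangle\le2\|f\|\,Q(f)^{1/2}.
\]
For (1), take on each component the gradient of a Busemann function centered at the fixed point. It descends to the quotient, and Hessian comparison gives $\operatorname{div}Z\ge2\rho$. For (2), take the gradient of the distance $b$ to $C(M)$. Comparison for the distance to a convex set gives $\Delta b\ge2\rho\tanh b$.
\end{proof}

We also need Selberg's principle that a radial kernel acts as a function of the Laplacian, namely by its spherical transform \cite{Sel,Hel}.

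\begin{theorem}[Selberg]\label{thm:selberg}
Let $M=\HH/\Ga$ and $\ve>0$. The operator $T_\ve$ on $L^2(M)$ with kernel
\[
\Theta(x,y;\ve)=\sum_{\ga\in\Ga}e^{-2\ve\cosh d(x,\ga y)}
\]
is the function of $-\Delta$ whose value at $s(2\rho-s)$ is
\begin{equation}\label{eq:selberg}
S_\ve(s)=\Bigl(\frac\pi\ve\Bigr)^{\rho}\int_\R e^{-2\ve\cosh\tau}\cosh((s-\rho)\tau)\,d\tau
=\pi^\rho\ve^{-s}\int_0^\infty e^{-r-\ve^2/r}\,r^{s-\rho-1}\,dr .
\end{equation}
\end{theorem}

To check the formula, use upper half-space coordinates $(w,e^\tau)$ with base point $(0,1)$. The spherical transform is the integral of the kernel against $e^{s\tau}$. Here $2\cosh d=e^{-\tau}|w|^2+2\cosh\tau$, so the integral in $w$ is Gaussian; the second expression follows on putting $r=\ve e^\tau$. No hypothesis on $\Ga$ is needed. Indeed, the first expression writes $T_\ve$ on $\HH$ as a rapidly convergent integral of the wave operators $\cos(\tau\sqrt{-\Delta-\rho^2})$. By finite propagation speed, these commute with summation over $\Ga$.

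\subsection{Patterson--Sullivan measure}
Fix $o\in\HH$, let $B(r)$ be the closed ball of radius $r$ about $o$, and let $\HB=\HH\cup\geo\HH$. For $\xi\in\geo\HH$ put $\beta_\xi(x)=\lim_{z\to\xi}(d(x,z)-d(o,z))$.

\begin{theorem}[Sullivan \cite{Sul84,Sul87}; see also {\cite[Theorem 3.1]{McM}}]\label{thm:sullivan}
Let $M=\HH/\Ga$ be nonelementary and geometrically finite, with critical exponent $\delta$.
\begin{enumerate}
\item $\lambda_0(M)=\delta(2\rho-\delta)$ if $\delta\ge\rho$, and $\lambda_0(M)=\rho^2$ otherwise.
\item There is a unique probability measure $\mu$ on $\geo\HH$ such that the measures $d\mu_x=e^{-\delta\beta_\xi(x)}d\mu(\xi)$ satisfy $\ga_*\mu_x=\mu_{\ga x}$ for all $\ga\in\Ga$. It has no atoms, and its support is $\La$.
\end{enumerate}
\end{theorem}

The total mass
\[
u(x)=\int e^{-\delta\beta_\xi(x)}\,d\mu(\xi)
\]
is a positive function on $M$ satisfying $-\Delta u=\delta(2\rho-\delta)u$.

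\subsection{Bowen--Margulis and skinning measures}
A unit tangent vector is given by the endpoints $\xi,\eta$ of its geodesic and by its base point $p$, which we parametrize by arclength $t$. The \emph{Bowen--Margulis measure} $\BM$ on $T^1M$ is induced by $d\mu_p(\xi)\,d\mu_p(\eta)\,dt$.

For a nonempty closed convex set $C\subset\HH$, let $P_C\colon\HB\to C\cup\geo C$ be the closest point map. On $\geo\HH\setminus\geo C$ it minimizes the Busemann function, and we let it be the identity on $\geo C$.

A \emph{convex set} $D\subset M$ is the image of such a set $C\ne\HH$ whose distinct $\Ga$-translates are disjoint and locally finite. These translates are the \emph{lifts} of $D$. Let $H$ be the stabilizer of $C$. The outer and inner normal bundles of $C$ are both parametrized by $\geo\HH\setminus\geo C$. In this parametrization the \emph{skinning measure} $\sigma_D$ is induced, modulo $H$, by
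\[
e^{-\delta\beta_\xi(P_C\xi)}\,d\mu(\xi).
\]
The set $D$ is \emph{well-positioned} if $\sigma_D$ has compact support, that is, if $P_C(\La\setminus\geo C)$ has bounded image in $M$. Smoothness of $\partial C$, which is also assumed in \cite{LVP}, will not be needed.

\subsection{Convergence of manifolds and convex sets}
We use only the following two parts of the definition of \emph{strong convergence} of connected manifolds $M_k$ to a geometrically finite manifold $M$ in \cite[\S2.5]{LVP}.
\begin{enumerate}
\item[(S1)] There are embeddings $\varphi_k\colon U_k\to M_k$, where the open sets $U_k$ exhaust $M$, such that the pulled back metrics converge to that of $M$ smoothly on compact sets.
\item[(S2)] For every small $\epsilon>0$ there is a compact $K\subset M$ with $C(M_k)^{>\epsilon}\subset\varphi_k(K)$ for large $k$.
\end{enumerate}
In particular, $M_k$ is geometrically finite for large $k$.

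Suppose now that the manifolds are hyperbolic and that $M$ is connected. After conjugating, we may assume that lifts of the $\varphi_k$ converge to the identity of $\HH$, and that $\Ga_k\to\Ga$ geometrically \cite[Chapter E]{BP}. The groups $\Ga_k$ are then uniformly discrete: for each $r$, the number of $\ga\in\Ga_k$ with $\ga o\in B(r)$ is bounded in $k$. An index $k$ marks the objects attached to $\Ga_k$.

Convergence of closed sets in $\HH$ will mean local Hausdorff convergence. Well-positioned sets $D_k\subset M_k$ \emph{converge strongly} to a well-positioned set $D\subset M$ if the following hold.
\begin{enumerate}
\item[(C1)] Every lift of $D$ is the limit of a sequence of lifts of $D_k$, which is unique for large $k$. Every sequence of lifts of $D_k$ meeting a fixed ball subconverges to a lift of $D$.
\item[(C2)] For some $r$ and all large $k$, the lifts $C_k$ of $D_k$ satisfy $P_{C_k}(\La_k\setminus\geo C_k)\subset\Ga_kB(r)$.
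\end{enumerate}
The definition in \cite{LVP} is more restrictive: in (C1) the boundaries must also converge smoothly, and in (C2) the compact set is prescribed. Constant sequences satisfy (S1), (S2), (C1) and (C2).

Finally we list some standard facts of hyperbolic geometry. Here $C$, $C'$ and $C_k$ are nonempty closed convex sets.
\begin{enumerate}
\item[(G1)] $P_C$ is $1$-Lipschitz on $\HH$. If $d(C,C')\ge1$, then $P_C(C')$ has diameter at most a universal constant $c_0$.
\item[(G2)] If $C_k\to C$ and $z_k\to z$ in $\HB$, then $P_{C_k}z_k\to P_Cz$ in $\HB$.
\item[(G3)] Let $\ga_k$ be isometries with $\ga_ko\to\xi\in\geo\HH$ and $\ga_k^{-1}o\to\eta\in\geo\HH$. Then $\ga_kz_k\to\xi$ whenever $(z_k)$ does not accumulate at $\eta$. If $x_k\to x$ and $y_k\to y$ in $\HH$, then
\[
d(x_k,\ga_ky_k)-d(o,\ga_ko)\to\beta_\xi(x)+\beta_\eta(y).
\]
\end{enumerate}
For (G2), let $p$ be a limit point of $p_k=P_{C_k}z_k$. If $p\in\HH$, the obtuse angle condition that characterizes $p_k$ passes to the limit. If $p$ is at infinity, choose bounded points $a_k\in C_k$. The segments $[a_k,p_k]$ subconverge to a ray in $C$, so $p\in\geo C$. Moreover $p=z$, since $p_k$ equals $z_k$ or lies within distance $1$ of $[a_k,z_k]$. For the limit in (G3), add and subtract $d(o,\ga_ky_k)=d(\ga_k^{-1}o,y_k)$.

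\section{Convergence of small eigenvalues}\label{sec:eigen}

In this section the curvature lies in $[-\kappa^2,-1]$. The next inequality says that cutting a function off near the truncated core lowers its energy at the rate $\rho^2$ per unit of mass removed, up to a small error.

\begin{proposition}\label{prop:local}
For every $\alpha>0$ there are $\epsilon,R>0$, depending only on $n,\kappa,\alpha$, with the following property. Every $M=X/\Ga$ carries a Lipschitz function $\chi\colon M\to[0,1]$, vanishing outside the $R$-neighborhood of $C(M)^{>\epsilon}$, such that
\begin{equation}\label{eq:local}
Q(\chi f)+\rho^2\bigl(\|f\|^2-\|\chi f\|^2\bigr)\le Q(f)+\alpha\|f\|^2\qquad\text{for all }f\in\Lip(M).
\end{equation}
\end{proposition}

\begin{proof}
If $\Ga$ is elementary, take $\chi=0$ and use Lemma \ref{lem:ends}. Otherwise choose $r$ with $5r^{-2}+\rho^2(1-\tanh^2r)\le\alpha$. Let $\theta$ be $0$ on $[0,r]$, linear on $[r,2r]$, and $\pi/2$ on $[2r,\infty)$. Put $\theta_1=\theta(d(\cdot,C(M)))$ and $\theta_2=\theta(d(\cdot,M\setminus M^{<\epsilon_0}))$, and define
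\[
\chi=\cos\theta_1\cos\theta_2,\qquad \chi'=\cos\theta_1\sin\theta_2,\qquad\chi''=\sin\theta_1 .
\]
The squares of these functions sum to $1$, so the cross terms cancel in
\[
Q(\chi f)+Q(\chi'f)+Q(\chi''f)=Q(f)+\int\bigl(|\nabla\theta_1|^2+\cos^2\theta_1|\nabla\theta_2|^2\bigr)f^2\le Q(f)+5r^{-2}\|f\|^2 .
\]
Lemma \ref{lem:ends} applies to $\chi'f$ and $\chi''f$, and gives
\[
Q(\chi'f)+Q(\chi''f)\ge(\rho\tanh r)^2\bigl(\|f\|^2-\|\chi f\|^2\bigr).
\]
This proves \eqref{eq:local}.

A point where $\chi\ne0$ is within $R=2r$ of some $y\in C(M)$ and of some $z\notin M^{<\epsilon_0}$. Lift $y$ and $z$ to points at distance at most $4r$. Suppose that some $\ga\ne1$ moves $y$ less than $\epsilon$. Then the balls of radius $\epsilon_0/2$ about the points $\ga^iz$, $0\le i\le1/\epsilon$, are disjoint and lie within $4r+1+\epsilon_0$ of $y$. Volume comparison bounds their number in terms of $n,\kappa,r$. So for small enough $\epsilon$ there is no such $\ga$, and $y\in C(M)^{>\epsilon}$.
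\end{proof}

\begin{remark}\label{rem:ess}
If $M$ is geometrically finite, then $\chi$ has compact support, and $Q(f)\ge(\rho^2-\alpha)\|f\|^2$ for $f$ supported outside it. By the decomposition principle \cite{DL}, there is no essential spectrum below $\rho^2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By (S1), transplanting by $\varphi_k$ changes the Rayleigh quotients of functions supported in a fixed compact set by a factor that tends uniformly to $1$. Transplanting a test space from $M$ in \eqref{eq:minmax} gives $\limsup\lambda_j(M_k)\le\lambda_j(M)$.

Conversely, let $\lambda<\lambda_j(M)$, and choose $\alpha>0$ with $\lambda+2\alpha<\lambda_j(M)\le\rho^2$. Suppose that $\lambda_j(M_k)<\lambda$ for arbitrarily large $k$. For such $k$, take a $(j+1)$-dimensional space $V\subset\Lip(M_k)$ on which the form $Q(f)-\lambda\|f\|^2$ is negative definite. Let $\chi$ be the function on $M_k$ given by Proposition \ref{prop:local}. We may lower $\rho^2$ to $\lambda+\alpha$ in \eqref{eq:local}, which gives
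\[
Q(\chi f)-(\lambda+\alpha)\|\chi f\|^2\le Q(f)-\lambda\|f\|^2<0\qquad(0\ne f\in V).
\]
Hence $\chi V$ has dimension $j+1$, and its Rayleigh quotients are less than $\lambda+\alpha$. By (S1) and (S2), $\chi$ is supported in the image under $\varphi_k$ of a compact set independent of $k$. Pulling $\chi V$ back to $M$ for large $k$ gives $\lambda_j(M)\le\lambda+2\alpha$, a contradiction. So $\liminf\lambda_j(M_k)\ge\lambda_j(M)$. The statement on $s_1$ follows from the cases $j=0,1$.
\end{proof}

\section{Convergence of measures}\label{sec:measures}

From now on $M_k$ and $M$ are as in Theorem \ref{thm:count}. By Theorems \ref{thm:gap} and \ref{thm:sullivan}, $\lambda_0(M_k)\to\lambda_0(M)<\rho^2$. Hence $\Ga_k$ is nonelementary with $\delta_k>\rho$ for large $k$, and $\delta_k\to\delta$. We write $\G$ for Euler's Gamma function.

\begin{lemma}\label{lem:mass}
The function $u$ spans the $\lambda_0$-eigenspace of $L^2(M)$, and
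\[
\|u\|^2=\frac{\pi^\rho\,\G(\delta-\rho)}{\G(\delta)}\,\|\BM\| .
\]
The same holds on $M_k$ for large $k$.
\end{lemma}

\begin{proof}
Since $u$ is positive and $-\Delta u=\lambda_0u$, we have $Q(f)-\lambda_0\|f\|^2=\int u^2|\nabla(f/u)|^2$ for $f\in\Lip(M)$. As $\lambda_0<\rho^2$, there is an $L^2$ eigenfunction $\psi$ for $\lambda_0$. Letting $f\to\psi$ in $H^1(M)$ shows that $\psi/u$ is constant.

Since $\mu$ has no atoms, $\|u\|^2$ is the mass modulo $\Ga$ of the measure $d\mu_x(\xi)\,d\mu_x(\eta)\,dx$ on triples $(\xi,\eta,x)$ with $\xi\ne\eta$. Let $p$ be the projection of $x$ to the geodesic $\xi\eta$. Describe $x$ by the arclength parameter $t$ of $p$ and the normal vector $w\in\R^{n-1}$ pointing toward $x$ with $|w|=\sinh d(x,p)$. In these coordinates $dx=dt\,dw$, and
\[
d\mu_x(\xi)\,d\mu_x(\eta)=(1+|w|^2)^{-\delta}\,d\mu_p(\xi)\,d\mu_p(\eta).
\]
So the equivariant map $(\xi,\eta,x)\mapsto(\xi,\eta,p)$ sends our measure to the Bowen--Margulis measure multiplied by $\int_{\R^{n-1}}(1+|w|^2)^{-\delta}dw=\pi^\rho\G(\delta-\rho)/\G(\delta)$.
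\end{proof}

\begin{proposition}\label{prop:BM}
We have $\mu_k\to\mu$ weakly, $u_k\to u$ locally uniformly on $\HH$, $\|u_k\|\to\|u\|$, and $\|\BM^k\|\to\|\BM\|$.
\end{proposition}

\begin{proof}
As in \cite{McM}, any weak limit of the $\mu_k$ has the equivariance property of Theorem \ref{thm:sullivan}(2), because $\Ga_k\to\Ga$ and $\delta_k\to\delta$. It therefore equals $\mu$, and the convergence of $u_k$ follows.

Put $\psi=u/\|u\|$ and $\psi_k=u_k/\|u_k\|$. Let $f\in\Lip(M)$ be nonnegative with $\|f\|=1$, and let $f_k$ be its normalized transplant to $M_k$. Since $\langle f_k,\psi_k\rangle\ge0$, the spectral theorem gives
\[
\tfrac12\|f_k-\psi_k\|^2\le1-\langle f_k,\psi_k\rangle^2\le\frac{Q(f_k)-\lambda_0(M_k)}{s_1(M_k)}\longrightarrow\frac{Q(f)-\lambda_0(M)}{s_1(M)} .
\]
The limit is arbitrarily small if $f$ is close to $\psi$ in $H^1(M)$. By uniform discreteness, it follows that $\psi_k\to\psi$ in $L^2_{\mathrm{loc}}(\HH)$. As $u_k\to u$, this forces $\|u_k\|\to\|u\|$. Now apply Lemma \ref{lem:mass}.
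\end{proof}

Next let $D_k\to D$ be strongly convergent well-positioned sets. Choose lifts $C_k\to C$, with stabilizers $H_k$ and $H$, and write $P_k=P_{C_k}$ and $P=P_C$. If $\ga_k\in\Ga_k$ converges to $\ga$, then (C1) shows that $\ga\in H$ exactly when $\ga_k\in H_k$ for large $k$. Thus $H_k\to H$ geometrically.

\begin{lemma}\label{lem:proj}
There is $R$ such that, for large $k$, the set $H_kB(R)$ contains both $P_k(\La_k\setminus\geo C_k)$ and $P_k(\Ga_ko)$.
\end{lemma}

\begin{proof}
First, for every $r$ there is $R$ with $C_k\cap\Ga_kB(r)\subset H_kB(R)$ for large $k$. Indeed, let $x_k\in C_k$ and $\ga_k\in\Ga_k$ satisfy $\ga_kx_k\in B(r)$. By (C1), a subsequence of $\ga_kC_k$ converges to $gC$ for some $g\in\Ga$. Choose $g_k\in\Ga_k$ with $g_k\to g$. Then $g_k^{-1}\ga_k$ lies in $H_k$ for large $k$, again by (C1), and it moves $x_k$ into a bounded set.

By (C2), it remains to show that $P_k(\Ga_ko)\subset\Ga_kB(r)$ for some $r$. Since $\mu_k\to\mu$ and $\mu$ has no atoms, some geodesic with both endpoints in $\La_k$ meets a fixed ball $B(r_0)$. So every point of $\Ga_ko$ is within $r_0$ of a point $z$ on such a geodesic, and by (G1) it suffices to consider $P_kz$. If $d(z,C_k)\le1$, then $P_kz\in\Ga_kB(r_0+1)$. Otherwise, by convexity of $d(\cdot,C_k)$, one of the two rays of the geodesic from $z$ stays at distance at least $1$ from $C_k$. Its endpoint $\zeta$ lies in $\La_k\setminus\geo C_k$, and $d(P_kz,P_k\zeta)\le c_0$ by (G1). Now use (C2).
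\end{proof}

Choose $R$ that also works for the limit, and choose $r_1$ with $d(o,C_k)\le r_1$ for large $k$. Put $R'=R+r_1+c_0$. Take a continuous, compactly supported $a\colon\HH\to[0,1]$ with $a=1$ on $B(R')$, and put
\[
\omega_k=\frac{a}{\max\{1,\sum_{h\in H_k}a\circ h\}} .
\]
Define $\omega$ in the same way from $H$, and extend these functions by zero to $\HB$. They are supported in a fixed ball, and $\omega_k\to\omega$ uniformly because $H_k\to H$. Moreover,
\begin{equation}\label{eq:unity}
\sum_{h\in H_k}\omega_k(hx)=1\qquad\text{for }x\in H_kB(R').
\end{equation}

\begin{corollary}\label{cor:skin}
We have
\[
\|\sigma_{D_k}\|=\int\omega_k(P_k\xi)\,e^{-\delta_k\beta_\xi(P_k\xi)}\,d\mu_k(\xi)\longrightarrow\int\omega(P\xi)\,e^{-\delta\beta_\xi(P\xi)}\,d\mu(\xi)=\|\sigma_D\|,
\]
where the integrands are zero on $\geo C_k$ and $\geo C$ respectively.
\end{corollary}

\begin{proof}
The equalities follow from Lemma \ref{lem:proj} and \eqref{eq:unity}. By (G2) the integrands are continuous and converge uniformly, and $\mu_k\to\mu$.
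\end{proof}

\section{Application: uniform counting of orthogeodesics}\label{sec:count}

We begin with the theta series $\Theta_k$ of $\Ga_k$. The spectral gap gives its leading term.

\begin{proposition}\label{prop:theta}
For all $x,y\in\HH$ and every sequence of positive numbers $\ve_k\to0$,
\[
\ve_k^{\delta_k}\,\Theta_k(x,y;\ve_k)\longrightarrow\frac{\G(\delta)}{\|\BM\|}\,u(x)u(y).
\]
\end{proposition}

\begin{proof}
Choose $\delta'\in(\rho,\delta)$ with $\delta'(2\rho-\delta')<\lambda_1(M)$. By Theorem \ref{thm:gap}, for large $k$ the spectrum of $M_k$ on $u_k^\perp$ consists of numbers $s(2\rho-s)$ with $s\in[\rho,\delta']\cup(\rho+i\R)$. For these $s$, formula \eqref{eq:selberg} gives
\[
|S_\ve(s)|\le S_\ve(\delta')\le\pi^\rho\G(\delta'-\rho)\,\ve^{-\delta'}.
\]
It also gives $\ve_k^{\delta_k}S_{\ve_k}(\delta_k)\to\pi^\rho\G(\delta-\rho)$. So on $L^2(M_k)$, the operator $\ve_k^{\delta_k}T_{\ve_k}$ differs by $o(1)$ in norm from $\pi^\rho\G(\delta-\rho)$ times the orthogonal projection onto $u_k$.

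Test this against the indicator functions of the balls of a small radius $r$ about $x$ and $y$, which embed in $M_k$. By Lemma \ref{lem:mass} and Proposition \ref{prop:BM}, the asserted limit holds after both sides are averaged over these balls. For $x',y'$ in the balls we have
\[
\Theta_k(x',y';e^{2r}\ve_k)\le\Theta_k(x,y;\ve_k)\le\Theta_k(x',y';e^{-2r}\ve_k).
\]
Apply the averaged limit to the sequences $e^{\pm2r}\ve_k$, and let $r\to0$.
\end{proof}

The next lemma lets us recover directions from these asymptotics.

\begin{lemma}\label{lem:laplace}
A positive Borel measure $\nu$ on $\geo\HH\times(0,\infty)$ is determined by the integrals
\[
\int\exp\bigl(-a\,r\,e^{\beta_\xi(x)}\bigr)\,d\nu(\xi,r)\qquad(a>0,\ x\in\HH),
\]
provided that they are finite.
\end{lemma}

\begin{proof}
In the hyperboloid model, write $o=(1,0)$ and $x=(x_0,x')$, and regard $\xi$ as a unit vector in $\R^n$. Then $e^{\beta_\xi(x)}=x_0-x'\cdot\xi$. Push $\nu$ forward to the light cone in $\R^{n+1}$ by the embedding $(\xi,r)\mapsto r(1,\xi)$. The integrals are the values of the Laplace transform of this measure at the points $a(x_0,-x')$, which fill an open cone. A positive measure on $\R^{n+1}$ is determined by its Laplace transform on any nonempty open set where that transform is finite.
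\end{proof}

Fix a sequence $t_k\to\infty$. Let $Y=\HB\times\HB\times[0,\infty)$, and for $\ga\in\Ga_k$ put
\[
\iota_k(\ga)=\bigl(\ga o,\ \ga^{-1}o,\ 2e^{-t_k}\cosh d(o,\ga o)\bigr)\in Y .
\]
Let $\nu_k$ be the measure on $Y$ that gives mass $e^{-\delta_kt_k}$ to each point $\iota_k(\ga)$.

\begin{proposition}\label{prop:equi}
The measures $\nu_k$ converge vaguely to
$\nu_\infty=\|\BM\|^{-1}\,\mu\otimes\mu\otimes r^{\delta-1}dr$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:theta}, with $\ve_k=ae^{-t_k}$, says that for every $a>0$,
\begin{equation}\label{eq:theta}
e^{-\delta_kt_k}\Theta_k(x,y;ae^{-t_k})\longrightarrow\frac{\G(\delta)}{\|\BM\|}\,a^{-\delta}u(x)u(y).
\end{equation}
For $x=y=o$ the left side is $\int e^{-ar}d\nu_k$. So the $\nu_k$ are locally bounded, and
\begin{equation}\label{eq:tail}
\int_{r>L}e^{-ar}d\nu_k\le e^{-aL/2}\int e^{-ar/2}d\nu_k=O_a(e^{-aL/2}).
\end{equation}
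Let $\nu$ be a subsequential limit. Then $\int e^{-ar}d\nu=\G(\delta)a^{-\delta}/\|\BM\|$, and letting $a\to\infty$ shows that $\nu\{r=0\}=0$. By uniform discreteness, the total mass of the points $\iota_k(\ga)$ with $\ga o$ in a fixed ball tends to zero. Hence $\nu$ is carried by $\geo\HH\times\geo\HH\times(0,\infty)$.

For general $x,y$, the left side of \eqref{eq:theta} is $\int e^{-arJ}d\nu_k$, where
\[
J=\frac{\cosh d(x,\ga y)}{\cosh d(o,\ga o)}\ge e^{-d(o,x)-d(o,y)}.
\]
By (G3), $J\to e^{\beta_\xi(x)+\beta_\eta(y)}$ whenever $(\ga o,\ga^{-1}o)$ tends to a pair of boundary points $(\xi,\eta)$. The tails are controlled by \eqref{eq:tail}, so we may pass to the limit and obtain
\[
\int\exp\bigl(-a\,r\,e^{\beta_\xi(x)}e^{\beta_\eta(y)}\bigr)\,d\nu(\xi,\eta,r)=\frac{\G(\delta)}{\|\BM\|}\,a^{-\delta}u(x)u(y).
\]
Integrating first in $r$, we see that $\nu_\infty$ satisfies the same identity.

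Now apply Lemma \ref{lem:laplace} twice. For fixed $y$, it shows that $\nu$ and $\nu_\infty$ have the same image under $(\xi,\eta,r)\mapsto(\xi,re^{\beta_\eta(y)})$. Hence, for every continuous $g\ge0$, they give the same integral to $g(\xi)\exp(-are^{\beta_\eta(y)})$. For fixed $g$, the lemma then shows that $g\nu$ and $g\nu_\infty$ have the same image under $(\xi,\eta,r)\mapsto(\eta,r)$. So $\nu=\nu_\infty$.
\end{proof}

It remains to express the number of orthogeodesics as an integral against $\nu_k$. We use the notation of Section \ref{sec:measures} for both $D_k^-$ and $D_k^+$, with superscripts $\pm$ and with common constants $R,r_1,R'$. For $\ga\in\Ga_k$ let $\ell_\ga=d(C_k^-,\ga C_k^+)$. If $\ell_\ga>0$, the two sets have a unique common perpendicular. It runs from a point $p_\ga\in C_k^-$ to a point $\ga q_\ga$, where $q_\ga\in C_k^+$. Orthogeodesics from $D_k^-$ to $D_k^+$ correspond bijectively to double cosets $H_k^-\ga H_k^+$ with $\ell_\ga>0$. Put
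\[
F_k(\ga)=\begin{cases}\omega_k^-(p_\ga)\,\omega_k^+(q_\ga)&\text{if }1\le\ell_\ga\le t_k,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:unfold}
We have $\N_{D_k^-,D_k^+}(t_k)=\sum_{\ga\in\Ga_k}F_k(\ga)+O(1)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $\ell_\ga\ge1$. The set $\ga C_k^+$ passes within $r_1$ of $\ga o$, so $p_\ga$ is within $c_0+r_1$ of $P_k^-(\ga o)$ by (G1). Lemma \ref{lem:proj} gives $p_\ga\in H_k^-B(R')$, and symmetrically $q_\ga\in H_k^+B(R')$. For $(h,h')\in H_k^-\times H_k^+$, replacing $\ga$ by $h\ga h'^{-1}$ replaces $(p_\ga,q_\ga)$ by $(hp_\ga,h'q_\ga)$. Distinct pairs $(h,h')$ give distinct elements, since $\Ga_k$ acts freely on $\HH$. By \eqref{eq:unity}, each double coset with $1\le\ell_\ga\le t_k$ contributes exactly $1$ to the sum.

Suppose next that $0<\ell_\ga<1$, and choose $\ga$ in its double coset to minimize $l=d(o,\ga o)$. By minimality and Lemma \ref{lem:proj},
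\[
d(\ga o,C_k^-)\ge l-R,\qquad d(o,\ga C_k^+)\ge l-R .
\]
The segment $[o,p_\ga]$ stays within $r_1$ of $C_k^-$, and $[p_\ga,\ga o]$ stays within $r_1+1$ of $\ga C_k^+$. The midpoint of $[o,\ga o]$ is within $1$ of one of these two segments. Hence $l-R\le l/2+r_1+2$, so $l$ is bounded. By uniform discreteness, the number of such double cosets is bounded in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The convergence of the factors of $A_k$ was proved in Section \ref{sec:measures}. We show that
\begin{equation}\label{eq:goal}
e^{-\delta_kt_k}\N_{D_k^-,D_k^+}(t_k)\longrightarrow A\qquad\text{whenever }t_k\to\infty .
\end{equation}
For boundary points $\xi\notin\geo C^-$ and $\eta\notin\geo C^+$, put $b(\xi,\eta)=\beta_\xi(P^-\xi)+\beta_\eta(P^+\eta)$ and
\[
F(\xi,\eta,r)=\omega^-(P^-\xi)\,\omega^+(P^+\eta)\,\mathbf{1}\{r\le e^{-b(\xi,\eta)}\}.
\]
Put $F=0$ elsewhere on $Y$. Integrating in $r$ and using Corollary \ref{cor:skin} gives $\int F\,d\nu_\infty=A$. The set $E$ where $b$ is defined and $r=e^{-b(\xi,\eta)}$ is $\nu_\infty$-null.

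We claim that $F_k(\ga_k)\to F(\xi,\eta,r)$ whenever $\iota_k(\ga_k)$ converges to a point $(\xi,\eta,r)\notin E$ with $\xi,\eta\in\geo\HH$ and $r>0$. Write $p_k,q_k$ for $p_{\ga_k},q_{\ga_k}$, so that
\[
p_k=P_k^-(\ga_kq_k),\qquad q_k=P_k^+(\ga_k^{-1}p_k).
\]

Suppose first that $\xi\notin\geo C^-$ and $\eta\notin\geo C^+$. By (G2), the sets $C_k^-$ do not accumulate at $\xi$, and the sets $C_k^+$ do not accumulate at $\eta$. By (G3), $\ga_kC_k^+$ shrinks to $\xi$ and $\ga_k^{-1}C_k^-$ shrinks to $\eta$. Hence $\ell_{\ga_k}\to\infty$, and (G2) gives $p_k\to P^-\xi$ and $q_k\to P^+\eta$. Since $\ell_{\ga_k}=d(p_k,\ga_kq_k)$, the limit in (G3) gives $e^{\ell_{\ga_k}-t_k}\to re^{b(\xi,\eta)}\ne1$. The claim follows in this case.

Suppose instead that $\xi\in\geo C^-$; the case $\eta\in\geo C^+$ is symmetric. If $F_k(\ga_k)\ne0$ along a subsequence, then $p_k$ and $q_k$ are bounded along it. But then $\ga_kq_k\to\xi$, and $p_k\to P^-\xi=\xi$ by (G2), a contradiction. So $F_k(\ga_k)=0=F(\xi,\eta,r)$ for large $k$, and the claim is proved.

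Regard $F_k$ as a function on the atoms of $\nu_k$. The functions $F_k$ and $F$ take values in $[0,1]$. They vanish outside a fixed compact set $\{r\le L\}$, because the $\omega_k^\pm$ are supported in a fixed ball. By Proposition \ref{prop:equi}, the restrictions of $\nu_k$ to this set converge weakly to that of $\nu_\infty$. After normalizing, Skorokhod's theorem realizes them as the laws of an almost surely convergent sequence of random points. The claim and bounded convergence now give
\[
e^{-\delta_kt_k}\sum_{\ga\in\Ga_k}F_k(\ga)=\int F_k\,d\nu_k\longrightarrow\int F\,d\nu_\infty=A .
\]
Together with Lemma \ref{lem:unfold}, this proves \eqref{eq:goal}.

Finally, choose $k_0$ so that $M_k$ is geometrically finite with $\delta_k>\rho$ for all $k\ge k_0$. If the uniform statement failed, there would be $k_j\ge k_0$ and $t_j\to\infty$ along which the error stays away from zero. After passing to a subsequence, $k_j$ is either increasing or constant. In both cases $(M_{k_j},D_{k_j}^\pm)$ is a strongly convergent sequence satisfying our hypotheses, and $A_{k_j}$ tends to the constant of its limit. This contradicts \eqref{eq:goal} for that sequence.
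\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
In (1), a lift of $D^\pm$ has at most two points at infinity. Since $\mu$ has no atoms, $A>0$, and Theorem \ref{thm:count} applies. In (2), take $D_k^\pm=\{x_k\}$, for which (C1) and (C2) are immediate. The orthogeodesics are the geodesic loops at $x_k$, and $A_k=u_k(x_k)^2/(\delta_k\|\BM^k\|)$ has a positive limit.
\end{proof}

\end{document}
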